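\documentclass[11pt]{amsart}
\usepackage[letterpaper,tmargin=3cm,bmargin=3cm,lmargin=2.5cm,rmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\OX}{\mathcal{O}_{\mathfrak{X}}}
\newcommand{\OR}{\mathcal{O}_{\Spec R}}
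\newcommand{\QC}{\mathrm{QCoh}(\mathfrak{X})}
\newcommand{\heart}{\heartsuit}

\title{Descendability of Flat Covers via Inverse Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{jiang}, Jiang proved that a faithfully flat cover $\Spec R \to \X$ of a perfect stack is descendable when $R$ is Noetherian of finite Krull dimension or $2^{|\pi_*(R)|}<\aleph_\omega$. We give a short direct proof, which comes down to estimating limits over decreasing families of subsheaves of a single sheaf. It yields the same bounds on the index of descendability, covers Jiang's results on stacks with a regular cover, and weakens the cardinality hypothesis to $|\pi_*(R)|<\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}
A faithfully flat map of rings need not be descendable in the sense of Mathew \cite{mathew}, as the examples of Aoki \cite{aoki} and Zelich \cite{zelich} show. It is descendable if the base is Noetherian of finite Krull dimension or has cardinality less than $\aleph_\omega$, because flat modules over such a ring have bounded projective dimension (see \cite{jensen} and \cite{grusonjensen}). Jiang \cite{jiang} carried these positive results over to perfect stacks. The purpose of this paper is to give a simpler proof of that theorem, in the following slightly stronger form.

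\begin{theorem} \label{main}
Let $p:\Spec R\to\X$ be a faithfully flat map to a quasi-geometric stack, and assume one of the following.
\begin{enumerate}
\item $\X$ is perfect, and $R$ is Noetherian of finite Krull dimension.
\item $\X$ is perfect, and $|\pi_*(R)|<\aleph_\omega$.
\item $\X$ is of finite cohomological dimension, and $R$ is discrete, Noetherian, regular and of finite Krull dimension.
\end{enumerate}
Then the algebra $p_*\OR$ is descendable. Moreover, (3) implies that $\X$ is perfect.
\end{theorem}
Cases (1) and (2) follow from Lemma \ref{cover} and Corollary \ref{index}. Proposition \ref{regular} gives the last assertion, and so reduces (3) to (1). In Theorem 1.1 of \cite{jiang}, case (2) requires $2^{|\pi_*(R)|}<\aleph_\omega$. Removing the exponential addresses Remark 3.15 of \textit{loc.\ cit.}
\vspace{1em}

The proof in \cite{jiang} maps $\QC$ to a category of functors and bounds an injective dimension there. For this it adapts Section 6 of Gruson--Jensen \cite{grusonjensen}, following minimal injective resolutions through a sequence of Verdier quotients. The regular case has its own proof of descendability, from which perfectness is deduced. Our proof needs no functor category, injective objects or quotient categories, and it establishes descendability only once.

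There are two parts. Section \ref{limits} estimates $\lim_j\Gamma(M_j)$ for an inverse system of sheaves $M_j$. An explicit filtration reduces this to the case of a decreasing family of subsheaves of one sheaf. In the Noetherian case such a family stabilizes at the generic points, and we induct on the dimension. In the other case the families that occur are small.

Section \ref{stacks} treats stacks. Descendability follows from a uniform bound on the connectivity of $\Hom(F,\OX)$ for $F$ of Tor-amplitude $\le 0$. If $F$ is written as a filtered colimit of perfect complexes with duals $P_j$, this spectrum is $\lim_j\Gamma(P_j)$. The condition on $F$ makes the system $\tau_{\le -1}P_j$ pro-zero, and Section \ref{limits} applies to each of the remaining homotopy sheaves.

\textbf{Conventions}:
Categories and limits are understood as in \cite{HTT}, stacks as in \cite{SAG}, and $R$ is a connective $\mathbb{E}_\infty$-ring. We index t-structures homologically and write $\Hom$ for the mapping spectrum. Inverse systems are indexed by nonempty directed posets. A monotone map of directed posets with cofinal image does not change limits (\cite{HTT} Theorem 4.1.3.1), and we use this without comment. A \emph{decreasing family} of subobjects is a nonempty set of subobjects which is directed under reverse inclusion.

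\textbf{Attribution}:
The reduction of descendability to a vanishing statement for $\Hom(F,\OX)$ is the one used in \cite{jiang}, and comes from \cite{mathew} and \cite{bhattscholze}. Studying flat modules through derived inverse limits is the method of \cite{jensen} and \cite{grusonjensen}, where the vanishing theorems for modules that underlie Section \ref{limits} are found. The transfinite arguments descend from Auslander \cite{auslander}. We prove everything that we need about inverse limits, and indicate further sources as they arise.

\section{Connectivity of Inverse Limits} \label{limits}
We start with two classical lemmas. A \emph{continuous tower} is an inverse system of spectra $(L_\alpha)_{\alpha\le\gamma}$, indexed by ordinals, such that $L_0=0$ and $L_\alpha\cong\lim_{\beta<\alpha}L_\beta$ for every limit ordinal $\alpha\le\gamma$. Its \emph{layers} are the spectra $\fib(L_{\alpha+1}\to L_\alpha)$.

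\begin{lemma} \label{tower}
If the layers of a continuous tower $(L_\alpha)_{\alpha\le\gamma}$ lie in $\Sp_{\ge -m}$, then so does $L_\gamma$.
\end{lemma}
\begin{proof}
Let $f:S^q\to L_\gamma$ with $q<-m$. We choose compatible nullhomotopies of the composites $S^q\to L_\alpha$ by transfinite recursion. The obstruction to lifting a nullhomotopy from $L_\alpha$ to $L_{\alpha+1}$ lies in $\pi_q$ of the layer, which is zero. At a limit ordinal, the earlier choices assemble to a nullhomotopy by continuity. At stage $\gamma$ we obtain a nullhomotopy of $f$.
\end{proof}

The next lemma is Goblot's theorem \cite{goblot}; see also \cite{SAG} Lemma D.3.3.6.
\begin{lemma} \label{goblot}
If $(E_j)_{j\in J}$ is an inverse system in $\Sp_{\ge -m}$ and $|J|<\aleph_n$, then $\lim_j E_j\in\Sp_{\ge -m-n}$.
\end{lemma}
\begin{proof}
We induct on $n$. A finite $J$ has a largest element, so assume that $J$ is infinite. Then $J$ is the union of a continuous well-ordered chain of subsets $J_\alpha$ of smaller cardinality, with $J_0$ empty and the others directed. (If $J$ is countable, add one element and one upper bound at a time. Otherwise enumerate $J$ in order type $|J|$, and close the initial segments under a fixed choice of upper bounds for pairs.) By induction $\lim_{j\in J_\alpha}E_j\in\Sp_{\ge -m-n+1}$. These spectra form a continuous tower ending in $\lim_{j\in J}E_j$, with layers in $\Sp_{\ge -m-n}$, so Lemma \ref{tower} applies.
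\end{proof}

For the rest of this section, $\mathscr{C}$ is a stable category with a t-structure and $\Gamma:\mathscr{C}\to\Sp$ is an exact functor. The following notion is modelled on the subgroups of finite definition of Gruson and Jensen.

\begin{definition}
Let $(M_j)_{j\in J}$ be an inverse system in $\mathscr{C}^\heart$ and let $a\in J$. A subobject of $M_a$ is \emph{definable} if it is the image of
\[\ker\Big(M_k\to\bigoplus_{j\in T}M_j\Big)\longrightarrow M_a\]
for some finite subset $T\subseteq J$ and some upper bound $k$ of $T\cup\{a\}$.
\end{definition}

The next proposition is an explicit dual form of Auslander's reduction to cyclic modules; compare the proof of \cite{jiang} Proposition 2.9.
\begin{proposition} \label{reduction}
Let $(M_j)_{j\in J}$ be an inverse system in $\mathscr{C}^\heart$. Suppose that
\[\lim_{N\in\mathcal{N}}\Gamma(N)\in\Sp_{\ge -m}\]
for every $a\in J$ and every decreasing family $\mathcal{N}$ of definable subobjects of $M_a$. Then $\lim_j\Gamma(M_j)\in\Sp_{\ge -m}$.
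\end{proposition}
\begin{proof}
Let $\Lambda$ be the set of finite subsets of $J$ which have a largest element. It is directed under inclusion, and $\max:\Lambda\to J$ is monotone and surjective. For $S\in\Lambda$ and any subset $U\subseteq J$, put
\[Z_S^U=\ker\Big(M_{\max S}\to\bigoplus_{j\in S\cap U}M_j\Big),\qquad M_S^U=M_{\max S}/Z_S^U,\qquad L(U)=\lim_{S\in\Lambda}\Gamma(M_S^U).\]
The transition maps of $(M_j)$ make $M_S^U$ contravariant in both $S$ and $U$. We have $L(\emptyset)=0$, and $L(J)\cong\lim_j\Gamma(M_j)$ because $Z^J_S=0$. Enumerate $J=\{a_\alpha\}_{\alpha<\gamma}$, without regard to its order, and set $U_\alpha=\{a_\beta : \beta<\alpha\}$. We check that Lemma \ref{tower} applies to $(L(U_\alpha))_{\alpha\le\gamma}$.

Let $\alpha$ be a limit ordinal. Since each $S$ is finite, the pairs $(\beta,S)$ with $S\cap U_\beta=S\cap U_\alpha$ are cofinal in $\alpha\times\Lambda$. For these pairs $M_S^{U_\alpha}=M_S^{U_\beta}$. Hence
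\[L(U_\alpha)\cong\lim_{(\beta,S)}\Gamma(M_S^{U_\alpha})\cong\lim_{(\beta,S)}\Gamma(M_S^{U_\beta})\cong\lim_{\beta<\alpha}L(U_\beta),\]
and the tower is continuous.

To compute a layer, write $U=U_\alpha$ and $a=a_\alpha$, and restrict to the cofinal set of those $S$ which contain $a$. The epimorphism $M_S^{U\cup\{a\}}\to M_S^U$ has kernel
\[Z_S^U/Z_S^{U\cup\{a\}}\cong\im(Z_S^U\to M_a).\]
This is a definable subobject of $M_a$, and the transition maps become inclusions of subobjects. As $S$ varies we therefore obtain a decreasing family $\mathcal{N}$, and the layer is $\lim_{N\in\mathcal{N}}\Gamma(N)\in\Sp_{\ge -m}$.
\end{proof}

For $\mathscr{C}$ the derived category of $B$ and $\Gamma$ the forgetful functor, the following is the classical vanishing theorem for derived limits of finitely generated modules (\cite{jensen}, \cite{grusonjensen}).
\begin{proposition} \label{noetherian}
Assume that $\Gamma(\mathscr{C}^\heart)\subseteq\Sp_{\ge -d}$. Let $B$ be a Noetherian commutative ring, and let $u$ be an exact functor from $\mathscr{C}^\heart$ to discrete $B$-modules which kills no nonzero object. If $(M_j)$ is an inverse system in $\mathscr{C}^\heart$ and each $u(M_j)$ is finitely generated with support of dimension at most $n$, then
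\[\lim_j\Gamma(M_j)\in\Sp_{\ge -d-n}.\]
\end{proposition}
\begin{proof}
We induct on $n$, starting from $n=-1$, where the supports are empty and every $M_j$ is zero. Let $n\ge0$. By Proposition \ref{reduction}, it is enough to treat a decreasing family $\mathcal{N}$ of subobjects of some $M_a$.

The primes $\mathfrak{p}$ in the support of $u(M_a)$ with $\dim B/\mathfrak{p}=n$ are minimal in that support. So there are finitely many of them, and each $u(M_a)_{\mathfrak{p}}$ has finite length. Choose $N_0\in\mathcal{N}$ minimizing the sum of the lengths of the $u(N_0)_{\mathfrak{p}}$, and pass to the cofinal family of those $N\in\mathcal{N}$ contained in $N_0$. By minimality $u(N_0/N)$ vanishes at all these primes, so its support has dimension at most $n-1$. In the fibre sequence
\[\lim_N\Gamma(N)\longrightarrow\Gamma(N_0)\longrightarrow\lim_N\Gamma(N_0/N),\]
the middle term lies in $\Sp_{\ge -d}$, and the last lies in $\Sp_{\ge -d-n+1}$ by induction. Hence the first lies in $\Sp_{\ge -d-n}$.
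\end{proof}

\section{Descendability of Flat Covers} \label{stacks}
We now fix a quasi-geometric stack $\X$ and a faithfully flat map $p:\Spec R\to\X$, and take $\mathscr{C}=\QC$ and $\Gamma=\Hom(\OX,-)$. The cohomological dimension $\cd(\X)$ is the least $d\ge0$ such that $\Gamma(\QC_{\ge0})\subseteq\Sp_{\ge -d}$. We use the following foundational facts from \cite{SAG}.
\begin{enumerate}[label=(\alph*)]
\item The t-structure on $\QC$ is left and right complete and compatible with filtered colimits. The functor $p^*$ is t-exact and conservative (Section 9.1.3).
\item The functor $p_*$ preserves colimits, and $p_*\OR\otimes G\cong p_*p^*G$ (Corollary 6.3.4.3).
\item The perfect complexes are the dualizable objects, and perfectness can be checked after applying $p^*$ (Sections 6.2.5 and 6.2.6).
\item $\OX$ is compact if and only if $\cd(\X)$ is finite (Proposition 9.1.5.3).
\end{enumerate}
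The stack $\X$ is \emph{perfect} if $\OX$ is compact and every object of $\QC$ is a filtered colimit of perfect complexes. Such a colimit can be indexed by a directed poset (\cite{HTT} Section 5.3.1).

\begin{definition}
An object $F\in\QC$ has \emph{Tor-amplitude $\le0$} if $F\otimes-$ preserves $\QC_{\le0}$. A commutative algebra $A$ in $\QC$ is \emph{faithfully flat} if $\cofib(\OX\to A)$ has Tor-amplitude $\le0$. It is \emph{descendable of index at most $k$} if the map $\fib(\OX\to A)^{\otimes k}\to\OX$ is null.
\end{definition}

Having finite index is equivalent to descendability in Mathew's sense (\cite{bhattscholze} Lemma 11.20). Our definition of faithful flatness agrees with that of \cite{jiang} by \cite{mathewmondal} Proposition 2.5. Theorem \ref{main} does not depend on this comparison, since the usual splitting argument verifies the definition for the cover.

\begin{lemma} \label{cover}
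The algebra $p_*\OR$ is faithfully flat.
\end{lemma}
\begin{proof}
Let $G\in\QC_{\le0}$. By (a) and (b), we must show that $p^*\cofib(G\to p_*p^*G)$ is coconnective. The map $p^*G\to p^*p_*p^*G$ has a retraction, so this object is a summand of $p^*p_*p^*G$. The latter is coconnective because $p^*$ and its right adjoint $p_*$ are both left t-exact.
\end{proof}

The Noetherian and cardinality hypotheses enter the proof of descendability only through the next lemma.

\begin{lemma} \label{sheaves}
Suppose that $d=\cd(\X)$ is finite, and that either $R$ is Noetherian of Krull dimension at most $n$, or $|\pi_*(R)|<\aleph_n$. Then for every inverse system $(P_j)$ of perfect complexes on $\X$ and every integer $t$,
\[\lim_j\Gamma(\pi_tP_j)\in\Sp_{\ge -d-n}.\]
\end{lemma}
\begin{proof}
If $R$ is Noetherian, the $\pi_0(R)$-modules $p^*\pi_tP_j\cong\pi_t(p^*P_j)$ are finitely generated, and Proposition \ref{noetherian} applies with $u=p^*$.

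Suppose that $|\pi_*(R)|<\aleph_n$. By Proposition \ref{reduction} and Lemma \ref{goblot}, it is enough to show that each $\pi_tP_a$ has fewer than $\aleph_n$ definable subobjects. By the long exact sequence of homotopy sheaves, the subobject defined by $T$ and $k$ is the image of $\pi_tK\to\pi_tP_a$, where
\[K=\fib\Big(P_k\to\bigoplus_{j\in T}P_j\Big)\]
is perfect. As $p^*$ is exact and conservative, a subobject is determined by its pullback. So we need only count the images of maps $\pi_tK'\to\pi_t(p^*P_a)$ induced by maps of perfect $R$-modules $K'\to p^*P_a$.

There are fewer than $\aleph_n$ homotopy classes of maps between any two perfect $R$-modules, since this holds for shifts of $R$ and passes to cofibres and retracts. If $n=0$, then $\pi_t(p^*P_a)$ is finite and we are done. If $n\ge1$, there are also fewer than $\aleph_n$ isomorphism classes of perfect $R$-modules, since each is obtained by attaching finitely many cells and splitting an idempotent. This gives the required count.
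\end{proof}

\begin{theorem} \label{vanishing}
Suppose that $\X$ is perfect with $d=\cd(\X)$, and that either $R$ is Noetherian of Krull dimension at most $n$, or $|\pi_*(R)|<\aleph_n$. If $F\in\QC$ has Tor-amplitude $\le0$, then
\[\Hom(F,\OX)\in\Sp_{\ge -d-n}.\]
\end{theorem}
\begin{proof}
Write $F\cong\colim_{j\in J}P_j^\vee$ for an inverse system $(P_j)$ of perfect complexes, and put
\[L_t=\lim_j\Gamma(\tau_{\le t}P_j).\]
By left completeness,
\[\Hom(F,\OX)\cong\lim_j\Gamma(P_j)\cong\lim_tL_t.\]
For $t\ge0$, Lemma \ref{sheaves} gives
\[\fib(L_t\to L_{t-1})\cong\lim_j\Gamma(\pi_tP_j)[t]\in\Sp_{\ge -d-n}.\]
By Lemma \ref{tower}, it remains to prove that $L_{-1}=0$.

Fix $j$ and let $G=\tau_{\le -1}P_j$. Since $\OX$ is compact and connective, and $F\otimes G\in\QC_{\le -1}$, we have
\[\colim_k\pi_0\Hom(P_k,G)\cong\colim_k\pi_0\Gamma(P_k^\vee\otimes G)\cong\pi_0\Gamma(F\otimes G)=0.\]
So the truncation map $P_j\to G$ becomes null on some $P_k$ with $k\ge j$. Equivalently, the transition map $\tau_{\le -1}P_k\to\tau_{\le -1}P_j$ is null. Thus every term of the system $E_j=\Gamma(\tau_{\le -1}P_j)$ receives a null transition map. On homotopy groups we see that $\colim_j\Hom(E_j,-)=0$. In other words, $(E_j)$ is zero as a pro-spectrum, and so its limit $L_{-1}$ is zero.
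\end{proof}

\begin{corollary} \label{index}
Under the hypotheses of Theorem \ref{vanishing}, each faithfully flat algebra $A$ in $\QC$ is descendable, and its index is at most $d+n+1$.
\end{corollary}
\begin{proof}
Let $Q=\cofib(\OX\to A)$ and $k=d+n+1$. Then $Q^{\otimes k}$ has Tor-amplitude $\le0$, so
\[\pi_0\Hom(\fib(\OX\to A)^{\otimes k},\OX)\cong\pi_{-k}\Hom(Q^{\otimes k},\OX)=0.\qedhere\]
\]
\end{proof}

We turn to the regular case. For algebraic stacks, the next result was proved by Hall (\cite{hall} Theorem 2.1) using a truncation estimate. In general it is \cite{jiang} Corollary 3.12, where it is deduced from descendability. Like Jiang, we use that $p_*\OR$ is coconnective and hence is built from perfect complexes. The projection formula then finishes the proof without descendability. The first paragraph below is Serre's argument for comodules \cite{serre}.

\begin{proposition} \label{regular}
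If $\cd(\X)$ is finite and $R$ is a discrete regular Noetherian ring of finite Krull dimension, then $\X$ is perfect.
\end{proposition}
\begin{proof}
Let $M\in\QC^\heart$. For a finitely generated submodule $V\subseteq p^*M$, let $M_V\subseteq M$ be the preimage of $\pi_0p_*V$ under the unit $M\to\pi_0p_*p^*M$. Since $\pi_0p_*$ preserves filtered colimits, $M$ is the directed union of the $M_V$. By adjunction $p^*M_V\subseteq V$. So $p^*M_V$ is finitely generated, and $M_V$ is perfect by regularity and (c).

By (d), $\Gamma$ preserves colimits and perfect complexes are compact. It therefore suffices to show that an object $G$ with $\Hom(K,G)=0$ for all perfect $K$ is zero. The functor $\Gamma(-\otimes G)$ preserves colimits, and by duality it vanishes on perfect complexes. By the first paragraph it vanishes on the heart, hence on bounded objects, and hence on every coconnective object $E\cong\colim_k\tau_{\ge -k}E$. As $R$ is discrete, $p_*\OR$ is coconnective. Therefore
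\[p^*G\cong\Gamma(p_*p^*G)\cong\Gamma(p_*\OR\otimes G)=0\]
as spectra, and $G=0$.
\end{proof}

This completes the proof of Theorem \ref{main}. Corollary \ref{index} and Proposition \ref{regular} also recover the bounds on the index in \cite{jiang} Theorems 3.9 and 3.10.

\begin{remark}
Theorem 3.14 of \cite{jiang} gives the bound $d+n+1$ when every $\pi_m(R)$ is $\aleph_n$-Artinian, meaning that each decreasing family of submodules has a cofinal subset of cardinality less than $\aleph_n$. Our proof gives this too. Once the homotopy groups of perfect $R$-modules are known to be $\aleph_n$-Artinian, the conclusion of Lemma \ref{sheaves} follows at once from Proposition \ref{reduction} and Lemma \ref{goblot}.

The condition clearly passes to subquotients, so we only have to check extensions. Suppose that $W$ and $V/W$ are $\aleph_n$-Artinian, and let $\mathcal{N}$ be a decreasing family in $V$. Choose a decreasing subfamily $\mathcal{N}'$ of cardinality less than $\aleph_n$ which becomes cofinal both on intersecting with $W$ and on adding $W$. Given $N\in\mathcal{N}$, pick $N_1\in\mathcal{N}'$ with $N_1\cap W\subseteq N$. Then pick $N_2\in\mathcal{N}'$ contained in both $N_1$ and $(N\cap N_1)+W$. The modular law gives $N_2\subseteq(N\cap N_1)+(N_1\cap W)\subseteq N$, so $\mathcal{N}'$ is cofinal.
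\end{remark}

\begin{question}
Generation by perfect complexes is used only to choose the system $(P_j)$ in Theorem \ref{vanishing}. Does case (2) of Theorem \ref{main} hold if $\X$ is only assumed to have finite cohomological dimension?
\end{question}

\begin{thebibliography}{Mat16}

\bibitem[Aok24]{aoki} K. Aoki, \emph{On cohomology of locally profinite sets}, preprint, 2024.

\bibitem[Aus55]{auslander} M. Auslander, \emph{On the dimension of modules and algebras. III. Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem[BS17]{bhattscholze} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[GJ81]{grusonjensen} L. Gruson and C. U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. \textbf{867}, Springer, 1981, 234--294.

\bibitem[Gob70]{goblot} R. Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) \textbf{94} (1970), 251--255.

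\bibitem[Hal22]{hall} J. Hall, \emph{Further remarks on derived categories of algebraic stacks}, arXiv:2205.09312, 2022.

\bibitem[Jen72]{jensen} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. \textbf{254}, Springer, 1972.

\bibitem[Jia25]{jiang} A. Jiang, \emph{Descendability of faithfully flat covers of perfect stacks}, arXiv:2505.12472, 2025.

\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur18]{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, book manuscript, 2018.

\bibitem[Mat16]{mathew} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[MM]{mathewmondal} A. Mathew and S. Mondal, \emph{Affine stacks and derived rings}, preprint.

\bibitem[Ser68]{serre} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968), 37--52.

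\bibitem[Zel24]{zelich} I. Zelich, \emph{Faithfully flat ring maps are not descendable}, preprint, 2024.

\end{thebibliography}
\end{document}
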